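\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
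\DeclareMathOperator{\divi}{div}

\title[Tschirnhausen bundles in higher dimension]{Tschirnhausen bundles, matrix pencils and covers in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi: X\to Y$ be a degree $d$ cover of a smooth variety. Its Tschirnhausen bundle is a vector bundle of rank $d-1$ on $Y$, which for $Y=\PP^1$ records the scrollar invariants. Deopurkar and Patel proved that on a curve every vector bundle is, up to twist, the Tschirnhausen bundle of a smooth cover. We prove the same for surfaces and threefolds, in every degree and every characteristic. Over a base of arbitrary dimension, we realize all large twists of any vector bundle by $S_d$-covers which are smooth in codimension three, and which have rational singularities in characteristic zero. We also give new obstructions to smoothness from dimension four onwards. These results answer the questions of Deopurkar and Patel on higher dimensional bases.
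\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article is about the vector bundles which underlie finite covers of algebraic varieties. We work over an algebraically closed field $k$, of any characteristic unless stated otherwise. Varieties are integral and quasi-projective, and $Y$ always denotes a smooth variety of dimension $n\geq 1$. By a \emph{cover} we mean a finite flat surjective morphism $X\to Y$, and we call it smooth or Gorenstein if $X$ is. Projective bundles parametrize one-dimensional quotients.

Let $\varphi: X\to Y$ be a cover of degree $d\geq 3$. Its \emph{Tschirnhausen bundle} is the vector bundle $\EE$ of rank $d-1$ defined by
\[
0\to \OO_Y\to \varphi_*\OO_X\to \EE^\vee\to 0.
\]
When $Y=\PP^1$ we have $\EE=\OO(e_1)\oplus\ldots\oplus\OO(e_{d-1})$, and the $e_i$ are the \emph{scrollar invariants} of $\varphi$. They are the first of a family of invariants attached to the representations of $S_d$ by Castryck, Vermeulen and Zhao~\cite{CVZ, Ver}. The basic problem about $\EE$ is to decide which bundles occur. Over $\PP^1$ this has been studied extensively, see~\cite{VV, FV5, FV6, Red} and the references there. Tschirnhausen bundles are subject to positivity constraints~\cite{Laz, PS}, so over a general base it is natural to ask which bundles occur after a twist by an ample line bundle.

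Deopurkar and Patel~\cite[Thm.\,1.1]{DP} settled this for projective curves in characteristic zero or larger than $d$: every sufficiently positive twist of every bundle comes from a smooth cover. They also showed that the statement fails in higher dimension, for instance for triple covers of $\PP^4$. They raised the following questions~\cite[Sec.\,4]{DP}.
\begin{enumerate}
\item[(Q1)] Does the statement hold whenever $\dim Y\leq d$?
\item[(Q2)] Does it hold in every dimension if $X$ is smooth, but $\varphi$ is only generically finite?
\item[(Q3)] If $\varphi$ is to be finite, which singularities should one allow on $X$?
\end{enumerate}
For $d\leq 5$ one can approach these questions through the structure theorems of Miranda, Casnati and Ekedahl~\cite{Mir, CE, Cas}. For $d\geq 6$ no such description of all covers is available, and to our knowledge the problem was open already for $Y=\PP^2$.

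\subsection{Main results}

Our main result holds in every dimension and in every degree.

\begin{theorem}\label{thm:main}
Let $Y$ be a smooth quasi-projective variety, let $L$ be an ample line bundle on $Y$ and let $E$ be a vector bundle of rank $d-1\geq 2$. For every sufficiently large $m$ there is a degree $d$ cover $\varphi: X\to Y$ with Tschirnhausen bundle $E\otimes L^m$, such that
\begin{enumerate}
\item $X$ is a normal Cohen--Macaulay variety whose singular locus has codimension at least $4$,
\item $k(X)/k(Y)$ is separable, and its Galois closure has group $S_d$, and
\item if $k$ has characteristic zero, then $X$ has rational singularities.
\end{enumerate}
\end{theorem}

This answers (Q3). In dimension at most three there is no room for singularities, so the theorem of Deopurkar and Patel extends from curves to surfaces and threefolds.

\begin{corollary}\label{cor:threefolds}
If $\dim Y\leq 3$, then for every sufficiently large $m$ the bundle $E\otimes L^m$ is the Tschirnhausen bundle of a smooth irreducible cover of $Y$.
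\end{corollary}

We also obtain a positive answer to (Q2), with control of the higher direct images.

\begin{corollary}\label{cor:generically.finite}
Assume that $k$ has characteristic zero, and let $Y$ have any dimension. For every sufficiently large $m$ there is a smooth variety $\tilde X$ and a projective, generically finite morphism $\tilde\varphi:\tilde X\to Y$ with
\[
R\tilde\varphi_*\OO_{\tilde X}\cong \OO_Y\oplus (E\otimes L^m)^\vee.
\]
\end{corollary}

Hirschowitz and Narasimhan~\cite{HN} proved that every vector bundle on a smooth projective variety is the direct image of \emph{some} line bundle under a generically finite map. In the corollary this line bundle is the structure sheaf.

On an affine base no twist is needed. The next statement is a higher dimensional geometric analogue of the Steinitz realization problem, which for number fields was solved by Vemulapalli~\cite{Vem}.

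\begin{corollary}\label{cor:steinitz}
Let $A$ be the coordinate ring of a smooth affine variety of positive dimension, and let $N$ be a projective $A$-module of rank $d-1\geq 2$. Then $A\oplus N$ is the underlying module of an $A$-algebra which is a normal domain. If $\dim A\leq 3$, this algebra can be taken to be smooth over $k$.
\end{corollary}

In the opposite direction we prove the following.

\begin{theorem}\label{thm:obstructions}
Assume that $k$ has characteristic zero and that $Y$ is projective. In each of the following cases, there are only finitely many $m$ for which $E\otimes L^m$ is the Tschirnhausen bundle of a Gorenstein cover:
\begin{enumerate}
\item $Y=\PP^4$, $d=4$ and $2c_1(E)^3-9c_1(E)c_2(E)+27c_3(E)\neq 0$, or
\item $\dim Y\geq d+2$, and $E$ is any bundle of rank $d-1\geq 2$.
\end{enumerate}
\end{theorem}

The first case applies to $E=\OO\oplus\OO\oplus\OO(1)$, so the answer to (Q1) is negative. The bound $d+2$ in the second case is within one of being optimal. Indeed, if $\dim Y\leq d$ then a general binary form of degree $d$ with coefficients in $L^m$ defines a smooth cover with Tschirnhausen bundle $(L^m)^{\oplus (d-1)}$.

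Thus the codimension $4$ in Theorem~\ref{thm:main} is optimal for $d=3,4$, and in every degree singularities are unavoidable once $\dim Y\geq d+2$. We do not decide whether Corollary~\ref{cor:threefolds} extends to the remaining range, where $d\geq 5$ and $4\leq \dim Y\leq d+1$.

\subsection{Main differences with earlier work}\label{sec:differences}

The proof in~\cite{DP} degenerates $E$ to a sum of line bundles, realizes that sum by a nodal curve, and attaches rational curves to remove the obstructions to smoothing. These steps use that the base is a curve. Our construction involves no deformation theory.

It starts from binary forms, see Wood~\cite{Wood}. A hypersurface of degree $d$ in the fibres of $p: Y\times\PP^1\to Y$ gives a cover whose Tschirnhausen bundle is a twist of the trivial bundle $p_*\OO(d-2)$. If the hypersurface is double along a subscheme $C$ of codimension two, then by adjunction one expects its normalization to give a twist of $p_*\mathcal{I}_C(d-2)$ instead. Over $\PP^1$, normalizing singular curves on ruled surfaces is a well established way of producing scrollar invariants, see for instance~\cite{VV, Red}.

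The new point is that $C$ can be built from $E$. We take for $C$ the degeneracy locus of a general map
\[
\mu:\OO(-1)^{\oplus (d-2)}\to p^*E
\]
on $Y\times \PP^1$. Its cokernel is a twist of $\mathcal{I}_C(d-2)$, and since $\OO(-1)$ has no cohomology, the direct image of this cokernel is $E$ itself. We work on the projectivization $S$ of the cokernel, which is a degenerating family of rational normal curves in $\PP(E)$, and obtain the cover from a general divisor on $S$.

Two difficulties remain. This divisor may contain components of fibres of $S\to Y$, and we show that this happens only in codimension four. Moreover, the linear system acquires base points when $\dim Y$ is large. We bound the base ideal in terms of the hyperdeterminant of $\mu$, and deduce that the singularities are rational by proving that the hyperdeterminant is log canonical on $S$.

\subsection{Contents}

Section~\ref{sec:prelims} collects the preliminaries on general sections and matrix pencils. In section~\ref{sec:construction} we construct the covers of degree $d\geq 6$, and in section~\ref{sec:rational} we show that they have rational singularities. A reader who is only interested in surfaces and threefolds can skip sections~\ref{sec:hyperdet} and~\ref{sec:rational}. Section~\ref{sec:low.degree} treats the degrees $3,4$ and $5$. In section~\ref{sec:applications} we deduce the corollaries and prove Theorem~\ref{thm:obstructions}.

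\section{Preliminaries}\label{sec:prelims}

\subsection{General sections}\label{sec:general.sections}

Call a coherent sheaf $\WW$ on $Y$ \emph{strongly generated} if $\WW\cong\WW_1\otimes M$, with $\WW_1$ globally generated and $M$ a very ample line bundle. In that case we fix finite dimensional spaces of sections $W_1$ generating $\WW_1$ and $W_2\subset H^0(Y,M)$ defining an immersion of $Y$. A \emph{general section} of $\WW$ will mean a general element of $W=W_1\otimes W_2$. Note that $W\to \WW/\mathfrak{m}_y^2\WW$ is surjective for every $y\in Y$. For any coherent sheaf, its twist by $L^m$ is strongly generated for all large $m$.

We use the following standard facts freely. Let $\VV$ be a vector bundle on a smooth variety $Z$, generated by a finite dimensional space $W$. Then the evaluation map $Z\times W\to \Tot(\VV)$ is smooth. Hence if $B\subset \Tot(\VV)$ is constructible of codimension $c$, then $w^{-1}(B)$ has codimension at least $c$ for general $w$. If $B$ is a smooth subvariety and $W$ generates the $1$-jets of $\VV$, then a dimension count shows that $w^{-1}(B)$ is smooth for general $w$, in any characteristic. In characteristic zero, rational singularities and log canonical pairs are preserved by smooth pullback and by passing to a general fibre of a morphism.

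The next lemma will give the Galois group.

\begin{lemma}\label{lem:irreducible}
Let $\WW$ be strongly generated, and locally free on a dense open subset $Y_0\subset Y$. Let $Z\to \Tot(\WW|_{Y_0})$ be \'etale, with $Z$ irreducible. Then the pullback $Z_w\to Y_0$ of $Z$ along a general section $w$ is irreducible.
\end{lemma}

\begin{proof}
Since $Z_w$ is \'etale over $Y_0$, we may shrink $Y_0$. So assume that $W_2$ realizes $Y_0$ as a locally closed subvariety of an affine chart $\Aff^N$, and that $e$ elements of $W_1$ form a basis of $\WW_1$ on $Y_0$. Then $\Tot(\WW|_{Y_0})=Y_0\times\Aff^e$, and $W$ contains all affine linear maps $\ell:\Aff^N\to\Aff^e$.

Fix $w_0\in W$, and compose $Z\to Y_0\times \Aff^e$ with $(y,v)\mapsto (y,v-w_0(y))$. The image of the resulting map $Z\to \Aff^{N+e}$ has dimension $n+e>e$. By Bertini's irreducibility theorem~\cite[Sec.\,I.6]{Jou}, the preimage of a general affine subspace of codimension $e$ is irreducible. Such a subspace is the graph of a general $\ell$, and its preimage is $Z_{w_0+\ell}$. Hence the set of $w\in W$ with $Z_w$ irreducible is dense. It is constructible, so it contains a dense open subset.
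\end{proof}

\subsection{Direct images}

Our covers will be Stein factorizations of generically finite maps.

\begin{lemma}\label{lem:stein}
Let $\psi:X'\to Y$ be a projective morphism and let $\EE$ be a vector bundle of rank $d-1$ on $Y$. Assume that
\begin{enumerate}
\item[(a)] $R^i\psi_*\OO_{X'}=0$ for $i>0$, and $\OO_Y\to\psi_*\OO_{X'}$ is injective with cokernel $\EE^\vee$, and
\item[(b)] over the complement of a closed subset of codimension at least $4$ in $Y$, the scheme $X'$ is smooth and $\psi$ is finite.
\end{enumerate}
Then $X=\Spec_Y\psi_*\OO_{X'}$ is a degree $d$ cover of $Y$ with Tschirnhausen bundle $\EE$. It is normal and Cohen--Macaulay, with singular locus of codimension at least $4$. If $k$ has characteristic zero and $X'$ has rational singularities, then so does $X$.
\end{lemma}

\begin{proof}
By (a) the sheaf $\psi_*\OO_{X'}$ is locally free of rank $d$, so $X$ is finite and flat over $Y$, and hence Cohen--Macaulay. The map $g:X'\to X$ is an isomorphism over the open set in (b). This bounds the singular locus, and normality follows from Serre's criterion. By (a) we have $Rg_*\OO_{X'}=\OO_X$. In particular $g$ has connected fibres, so it is birational if $X'$ is normal. The last statement follows by composing $g$ with a resolution of $X'$.
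\end{proof}

From now on $p:Y\times\PP^1\to Y$ is the projection. For a sheaf $\HH$ on $Y\times\PP^1$ we write $\HH(a)$ for its twist by $\OO_{\PP^1}(a)$. No flatness is assumed in the following lemma.

\begin{lemma}\label{lem:generation}
Let $\HH$ be a coherent sheaf on $Y\times \PP^1$. Then $R^1p_*\HH$ commutes with arbitrary base change, and there is an exact sequence
\[
p^*p_*\HH\to \HH\to \big(p^*R^1p_*\HH(-1)\big)\otimes \OO(-1).
\]
\end{lemma}

\begin{proof}
Locally on $Y$, the sheaf $R^1p_*\HH$ is the cokernel of a two-term \v{C}ech complex, which gives the first claim. For the second, consider the resolution $0\to\OO(-1,-1)\to\OO\to\OO_{\mathrm{diag}}\to 0$ on $Y\times\PP^1\times\PP^1$. It stays exact after tensoring with the pullback of $\HH$ from the first copy of $Y\times \PP^1$, because the diagonal is flat over that copy. Now push forward to the second copy.
\end{proof}

\subsection{Matrix pencils}

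For $r\geq 1$ let
\[
\MM_r=\Hom\big(\OO_{\PP^1}(-1)^{r},\OO_{\PP^1}^{r+1}\big)
\]
be the space of $(r+1)\times r$ matrices of linear forms in two variables $s,t$. It has dimension $2r(r+1)$. Denote by $K_\mu$ the cokernel of $\mu\in\MM_r$. If $\mu$ is injective as a map of sheaves, then
\[
K_\mu\cong \OO(r-j)\oplus T
\]
for a torsion sheaf $T$ of length $j$, and we put $j(\mu)=j$. Otherwise we put $j(\mu)=\infty$.

\begin{lemma}\label{lem:strata}
For finite $j$, the locus where $j(\mu)=j$ has codimension at least $j$ in $\MM_r$. The locus where $j(\mu)=\infty$ has codimension at least $r+3$.
\end{lemma}

\begin{proof}
Let $\QQ$ be the quotient of $K_\mu$ by its torsion, say of rank $b\geq 1$ and degree $e$. The kernel $\NN$ of $\OO^{r+1}\to\QQ$ has rank $\nu=r+1-b$. It is a subsheaf of a trivial bundle, and $\mu$ maps generically onto it. Hence $\NN\cong\OO^{\nu-e}\oplus\OO(-1)^e$, and in particular
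\begin{equation}\label{eq:degree.bound}
e\leq r+1-b.
\end{equation}
The quotient $\QQ$ depends on at most $\dim\Hom(\NN,\QQ)=\nu b+e(r+1)$ parameters. Given $\QQ$, the map $\mu$ lies in the space $\Hom(\OO(-1)^r,\NN)$ of dimension $r(2\nu-e)$. So the pencils with given $b$ and $e$ have codimension at least
\[
2r(r+1)-(\nu b+e+2r\nu)=b(r-1+b)-e.
\]
For $b=1$ this is $r-e=j(\mu)$. For $b\geq 2$ it is at least $2(r+1)-(r-1)=r+3$.
\end{proof}

\subsection{The hyperdeterminant}\label{sec:hyperdet}

A pencil $\mu\in\MM_r$ induces a linear map
\[
H^1(\PP^1,\OO(-r-2))^{r}\to H^1(\PP^1,\OO(-r-1))^{r+1}
\]
between spaces of dimension $r(r+1)$, with cokernel $H^1(K_\mu(-r-1))$. Its determinant $\Delta_r(\mu)$ is the hyperdeterminant of format $2\times r\times (r+1)$, see~\cite[Ch.\,14]{GKZ}. It is a semi-invariant for $\mathrm{GL}_2\times \mathrm{GL}_r\times \mathrm{GL}_{r+1}$, and it is homogeneous of degree $r$ in each row of $\mu$. It is non-zero exactly when all line bundle summands of $K_\mu$ have degree at least $r$. By~\eqref{eq:degree.bound} this means that $j(\mu)=0$, or equivalently that $\mu$ has rank $r$ at every point of $\PP^1$.

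Thinking of points of $\PP^r$ as row vectors, define
\[
\cS_r=\{(\mu,x,z)\in \MM_r\times\PP^r\times\PP^1\mid x\,\mu(z)=0\}.
\]
This is a homogeneous vector bundle over $\PP^r\times\PP^1$, and it surjects onto $\MM_r$.

\begin{lemma}\label{lem:lc}
In characteristic zero, the pair $(\cS_r,\divi\Delta_r)$ is log canonical.
\end{lemma}

\begin{proof}
Let $\cS_r^0$ be the fibre of $\cS_r$ over $z=(1:0)$, and let $\MM_r'$ be the fibre of $\cS_r^0$ over $x=(0:\ldots:0:1)$. By homogeneity, log canonicity of $\divi \Delta_r$ on any one of $\cS_r$, $\cS_r^0$ and $\MM'_r$ implies it on the other two. The elements of $\MM_r'$ are the pencils
\[
\mu=\begin{pmatrix} sP+tQ\\ t\mathbf{v}\end{pmatrix},
\]
where $P$ and $Q$ are $r\times r$ matrices and $\mathbf{v}$ is a row vector. We use induction on $r$. For $r=1$ we have $\Delta_1=\pm P\mathbf{v}$, and the claim is clear.

Let $r\geq 2$, and blow up the subspace $\mathbf{v}=0$ of $\MM_r'$. Locally on the blow-up, column operations bring $\mathbf{v}$ to the form $(0,\ldots,0,u)$, where $u$ defines the exceptional divisor. Up to units, the Jacobian of the blow-up is then $u^{r-1}$ and $\Delta_r$ is $u^r\Delta^*(P,Q)$. Here $\Delta^*$ is the restriction of $\Delta_r$ to $\mathbf{v}=(0,\ldots,0,1)$, a non-zero form of degree $r^2$. So the crepant pullback of our divisor is $\divi u+\divi\Delta^*$. Since $u$ is a coordinate independent of $P$ and $Q$, it suffices to show that $\divi \Delta^*$ is log canonical on the space of pairs $(P,Q)$.

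Let $\mu'\in\MM_{r-1}$ consist of the first $r-1$ columns of $sP+tQ$, and take $\mathbf{v}=(0,\ldots,0,1)$. At a point with $t\neq 0$, the matrix $\mu$ has rank $r$ if and only if $\mu'$ has rank $r-1$. At $t=0$ it has rank $r$ if and only if $\det P\neq 0$, and then $\mu'$ has rank $r-1$ there. So $\Delta^*$ has the same zero set as $\det P\cdot \Delta_{r-1}(\mu')$. This product is squarefree. Indeed, $\Delta_{r-1}$ is squarefree by the induction hypothesis, while $\det P$ is irreducible and involves the last column $\xi$ of $P$. The product has degree $r+r(r-1)=r^2$, so up to a scalar
\[
\Delta^*=\det P\cdot\Delta_{r-1}(\mu').
\]

The space of pairs $(P,Q)$ is $\MM_{r-1}\times\Aff^{2r}$, where the second factor records the last columns. Pull back along the proper birational map
\[
\cS_{r-1}^0\times\Aff^{2r}\to \MM_{r-1}\times\Aff^{2r}.
\]
By symmetry it is enough to look at the chart $x=(x',1)$. Let $P''$ be the upper left block of $P$ of size $r-1$. On this chart the first $r-1$ entries of the last row of $P$ are $-x'P''$. Hence the Jacobian is $\pm\det P''$, while $\det P=\det P''\cdot (x\xi)$. The crepant pullback of $\divi\Delta^*$ is therefore $\divi(x\xi)+\divi\Delta_{r-1}$. We may use $x\xi$ as a coordinate in place of the last entry of $\xi$, so this divisor is log canonical by induction.
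\end{proof}

\section{Covers of degree at least six}\label{sec:construction}

In this section we prove parts (1) and (2) of Theorem~\ref{thm:main} for $d\geq 6$. Put $r=d-2$. After replacing $E$ by a twist, we may assume that it is strongly generated.

\subsection{A family of rational normal curves}

On $\PP(E)\times\PP^1$ let $H$ and $F$ be the hyperplane classes of the two factors. Then $H+F$ is very ample. Choose a general map
\[
\mu:\OO(-1)^{r}\to p^*E
\]
on $Y\times\PP^1$, in other words $2r$ general sections of $E$, and let $\KK$ be its cokernel. This choice is made once, and does not depend on $m$. The columns of $\mu$ are $r$ general sections of $\OO(H+F)$, and their common zero scheme is
\[
S=\PP(\KK)\subset\PP(E)\times\PP^1.
\]
Write $\rho:S\to Y\times\PP^1$ and $\pi=p\circ\rho:S\to Y$ for the projections. The fibres of $\rho$ are non-empty projective spaces. Let $C_c\subset Y\times \PP^1$ be the locus where the fibre has dimension $c$. Each $y\in Y$ gives a pencil $\mu_y$, and we let $Y_j$ be the locus where $j(\mu_y)=j$.

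\begin{lemma}\label{lem:S}
With notation as above, we have the following.
\begin{enumerate}
\item $S$ is a smooth variety of dimension $n+1$.
\item $Y_j$ has codimension at least $j$ in $Y$ for finite $j$, and $Y_\infty$ has codimension at least $d+1$.
\item $\dim C_1\leq n-1$, and $\dim C_c\leq n-5$ for $c\geq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bertini's theorem $S$ is smooth of dimension $n+1$. It is connected because $\rho$ is proper and surjective with connected fibres. Part (2) follows from Lemma~\ref{lem:strata}. Part (3) holds because the $(r+1)\times r$ matrices of rank $r-c$ have codimension $c(c+1)$.
\end{proof}

Over the dense open set $Y_0$ the sheaf $\KK$ is invertible and $\rho$ is an isomorphism. If $y\in Y_j$ with $j$ finite, then the quotient $\KK_y\to\OO(r-j)$ defines a curve $\Gamma_y\subset\pi^{-1}(y)$ mapping isomorphically to $\PP^1$. As a set, $\pi^{-1}(y)$ is the union of $\Gamma_y$ and finitely many fibres of $\rho$.

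\subsection{The Tschirnhausen bundle}

Put $L'=L^m\otimes(\det E)^{-1}$ and consider the divisor class
\[
D=2H-(d-4)F+\pi^*L'
\]
on $S$. It has degree $d-2j$ on $\Gamma_y$ for $y\in Y_j$, and it restricts to $\OO(2)$ on the fibres of $\rho$.

\begin{proposition}\label{prop:direct.image}
Let $X'\subset S$ be any effective divisor of class $D$. Then $X'\to Y$ satisfies condition (a) of Lemma~\ref{lem:stein}, with $\EE=E\otimes L^m$.
\end{proposition}

\begin{proof}
The Koszul resolution of $\OO_S$ on $\PP(E)\times\PP^1$ has as its $i$-th term $\binom{r}{i}$ copies of $\OO(-iH-iF)$, for $0\leq i\leq r$. The fibres of $\PP(E)\to Y$ are $\PP^r$, so the terms with $i\geq 1$ have no direct images on $Y$. Hence $R\pi_*\OO_S=\OO_Y$.

Now twist this resolution by $\OO(-D)$. The $i$-th term becomes a sum of copies of
\[
\OO\big(-(i+2)H+(r-2-i)F\big)\otimes L'^{-1}.
\]
For $i\leq r-2$ this has no cohomology along $\PP^r$, and for $i=r-1$ it has no cohomology along $\PP^1$. For $i=r$ we get one copy of $\OO(-dH-2F)\otimes\det E\otimes L^{-m}$. The relative dualizing sheaf of $\PP(E)\times \PP^1$ over $Y$ is $\OO(-(d-1)H-2F)\otimes\det E$. So by duality the only direct image of this last term is $E^\vee\otimes L^{-m}$, in degree $r+1$. It follows that
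\[
R^1\pi_*\OO_S(-D)\cong(E\otimes L^m)^\vee,
\]
and that the other direct images of $\OO_S(-D)$ vanish. We conclude by pushing forward the sequence $0\to\OO_S(-D)\to\OO_S\to\OO_{X'}\to 0$.
\end{proof}

\subsection{The linear system}

The coefficient of $F$ in $D$ is negative, so we cannot obtain sections by restriction from $\PP(E)\times\PP^1$. Instead define
\[
\GG=(\Sym^2\KK)(4-d)\otimes p^*L',\qquad \WW=p_*\GG.
\]
There is a natural surjection $\rho^*\GG\to\OO_S(D)$, so sections of $\WW$ give sections of $\OO_S(D)$. Over $Y_0$, the sheaf $\WW$ is the bundle of binary forms of degree $d$ with coefficients in a line bundle.

The sheaf $\WW$ is a fixed coherent sheaf twisted by $L^m$. Our only requirement on $m$ is that $\WW$ be strongly generated. Fix $M$ and $W=W_1\otimes W_2$ as in section~\ref{sec:general.sections}. Let $X'\subset S$ be the divisor of a general $w\in W$, with projection $\psi:X'\to Y$.

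Let $U\subset Y$ be the complement of the closure of the union of the $Y_j$ with $2j>d$, including $Y_\infty$. Since $d\geq 6$, Lemma~\ref{lem:S} shows that $Y\setminus U$ has codimension at least $4$.

\begin{lemma}\label{lem:enough.sections}
The map $p^*\WW\to\GG$ is surjective over $U$. Moreover, for every $y\in U$ and $z\in U\times\PP^1$ the restriction maps
\[
W\to H^0(\Gamma_y,\OO(D)),\qquad W\to H^0(\rho^{-1}(z),\OO(D))
\]
are surjective.
\end{lemma}

\begin{proof}
Let $y\in U\cap Y_j$. Symmetric powers commute with base change, so the restriction $\GG_y$ of $\GG$ to $\{y\}\times \PP^1$ is the direct sum of $\OO(d-2j)$ and a torsion sheaf. Hence $H^1(\GG_y(-a-1))=0$ for $0\leq a\leq d-2j$. By Lemma~\ref{lem:generation} and Nakayama's lemma, the map $p^*p_*\GG(-a)\to\GG(-a)$ is surjective over a neighbourhood of $y$ for these $a$.

Taking $a=0$ gives the first claim. It also gives surjectivity of the second restriction map, whose target is the fibre of $\GG$ at $z$. Taking $a=d-2j$, we find a local section $\sigma$ of $p_*\GG(-a)$ whose image in the quotient $\OO_{\PP^1}$ of $\GG_y(-a)$ is non-zero. The products of $\sigma$ with the binary forms of degree $a$ are local sections of $\WW$, and they span $H^0(\Gamma_y,\OO(D))$. Since $W$ generates $\WW$, the first restriction map is surjective.
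\end{proof}

\begin{proposition}\label{prop:smooth.finite}
The divisor $X'$ is smooth over $U$, and $\psi$ is finite outside a closed subset of codimension at least $4$ in $Y$.
\end{proposition}

\begin{proof}
Over $U$ the space $W_1$ generates $\GG\otimes p^*M^{-1}$. Together with the Veronese embedding, this gives closed immersions
\[
\pi^{-1}(U)=\PP(\KK)|_U\subset\PP(\GG)|_U\subset \PP(W_1)\times U\times\PP^1.
\]
The morphism defined by $W$ on $\pi^{-1}(U)$ is the projection to $\PP(W_1)\times U$, followed by a Segre immersion. So its differential has rank at least $n$ everywhere. Over $Y_0$ it has rank $n+1$, because there each fibre of $\pi$ is embedded by all forms of degree $d$. Thus vanishing to order two at a point imposes $n+2$ conditions on $w$ if the point lies over $Y_0\cap U$. It imposes at least $n+1$ conditions at the remaining points of $\pi^{-1}(U)$, which form a set of dimension at most $n$. Hence $X'$ is smooth over $U$.

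Now let $y\in U$ be a point with $\psi^{-1}(y)$ infinite. Then one of the following holds.
\begin{enumerate}
\item The point $y$ lies in $p(C_c)$ for some $c\geq 2$. Such points form a set of dimension at most $n-5$.
\item The divisor $X'$ contains the line $\rho^{-1}(z)$ for some $z\in C_1$ above $y$. By Lemma~\ref{lem:enough.sections} this imposes three conditions on $w$. So for general $w$, such $z$ form a set of dimension at most $(n-1)-3=n-4$.
\item The divisor $X'$ contains $\Gamma_y$, where $y\in Y_j$ and $2j\leq d$. This imposes $d-2j+1$ conditions on $w$. So such $y$ form a set of codimension at least $d-j+1\geq d/2+1\geq 4$.
\end{enumerate}
Since $\psi$ is proper and $Y\setminus U$ has codimension at least $4$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2) for $d\geq 6$]
By Propositions~\ref{prop:direct.image} and~\ref{prop:smooth.finite} we can apply Lemma~\ref{lem:stein}. This gives a cover $X\to Y$ with Tschirnhausen bundle $E\otimes L^m$ which satisfies (1), except that we have not yet shown that it is irreducible.

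Let $Z$ parametrize the binary forms in $\Tot(\WW|_{Y_0})$ with $d$ distinct roots, together with an ordering of these roots. It is an $S_d$-torsor over an open subset of $\Tot(\WW|_{Y_0})$. It is also a $\mathbf{G}_m$-torsor over an open subset of $Y_0\times(\PP^1)^d$, so it is irreducible. By Lemma~\ref{lem:irreducible} the scheme $Z_w$ is irreducible. Over a dense open subset of $Y$, this is the scheme of orderings of the fibres of $X\to Y$. Hence $X$ is irreducible and (2) holds.
\end{proof}

\section{Rational singularities}\label{sec:rational}

We keep the notation of the previous section, and assume that $k$ has characteristic zero. If $y\in Y_j$ with $d<2j<\infty$, then $D$ has negative degree on $\Gamma_y$, so this curve lies in the base locus for every $m$. We show that the base locus is nevertheless mild.

Let $\Delta\subset Y$ be the divisor defined locally by $\Delta_r(\mu_y)$, and let $\mathfrak{b}\subset\OO_S$ be the base ideal of $W$. For a divisorial valuation $v$ over $S$, denote by $A(v)\geq 1$ its log discrepancy with respect to $S$.

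\begin{proposition}\label{prop:base.ideal}
For every divisorial valuation $v$ over $S$ we have $v(\mathfrak{b})<A(v)$.
\end{proposition}

\begin{proof}
First we note that $(S,\pi^*\Delta)$ is log canonical. Indeed, let $B$ be the vector space from which $\mu$ was chosen, and let $Y'\subset Y$ be an open set on which $E$ is trivial. The evaluation map $Y'\times B\to\MM_r$ is smooth, and the pullback of $\cS_r$ along it is the family of all the schemes $\pi^{-1}(Y')$ as $\mu$ varies. By Lemma~\ref{lem:lc} the total pair is log canonical, and so is its general fibre over $B$. In other words
\begin{equation}\label{eq:lc}
v(\pi^*\Delta)\leq A(v).
\end{equation}

Let $\mathfrak{f}\subset\OO_Y$ be the zeroth Fitting ideal of $R^1p_*\KK(-r)$. By Lemma~\ref{lem:generation}, it annihilates the cokernel of $p^*p_*\KK(1-r)\to\KK(1-r)$. The sheaf $\KK(1)$ is a quotient of $p^*E(1)$, so it is generated by its direct image. Since $4-d=2-r$, there is a surjection
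\[
\KK(1-r)\otimes\KK(1)\otimes p^*L'\to\GG.
\]
It follows that $\mathfrak{f}$ annihilates the cokernel of $p^*\WW\to\GG$. Hence
\begin{equation}\label{eq:fitting}
\mathfrak{f}\OO_S\subset\mathfrak{b}.
\end{equation}

It remains to compare $\mathfrak{f}$ with $\Delta$. Let $R$ be the valuation ring of $v$, with residue field $\kappa$, and pull back $\KK$ along the dominant map $\Spec R\to Y$. Put $N_a=H^1(\PP^1_R,\KK_R(-a))$. By base change, $N_{r+1}$ has length $v(\pi^*\Delta)$ and $N_r$ has length $v(\mathfrak{f})$. Multiplication by the coordinate $t$ gives a surjection $N_{r+1}\to N_r$, because $H^1$ is right exact on $\PP^1_R$ and vanishes for sheaves supported on $t=0$.

If $N_{r+1}=0$, then $v(\mathfrak{f})=0<A(v)$. Suppose that $N_{r+1}\neq 0$. We have $N_a\otimes_R\kappa=H^1(\PP^1_\kappa,\KK_\kappa(-a))$, and $\KK_\kappa$ is a direct sum of line bundles and a torsion sheaf. So the dimension of this space, which is positive for $a=r+1$, is strictly smaller for $a=r$. Hence $N_{r+1}\to N_r$ is not injective, and $v(\mathfrak{f})<v(\pi^*\Delta)\leq A(v)$ by~\eqref{eq:lc}. In both cases we conclude by~\eqref{eq:fitting}.
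\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3) for $d\geq 6$]
Let $h:\tilde S\to S$ be a log resolution of $\mathfrak{b}$, with $\mathfrak{b}\OO_{\tilde S}=\OO(-G)$. By Proposition~\ref{prop:base.ideal} the divisor $K_{\tilde S/S}-G$ is effective, and in particular $G$ is exceptional. For general $w$ we have $h^*X'=X''+G$, where $X''$ is a general member of a base point free linear system. So $X''$ is smooth and has normal crossings with the exceptional divisor, and
\[
K_{\tilde S}+X''=h^*(K_S+X')+(K_{\tilde S/S}-G).
\]
Thus the pair $(S,X')$ is purely log terminal. By adjunction $X'$ is normal and log terminal~\cite[Thm.\,5.50, Prop.\,5.51]{KM}, so it has rational singularities~\cite[Thm.\,5.22]{KM}. Now apply Lemma~\ref{lem:stein}.
\end{proof}

\section{Covers of degree three, four and five}\label{sec:low.degree}

For $d\leq 5$ the estimates of section~\ref{sec:construction} do not reach codimension four, and we use the classical models of~\cite{Mir, CE, Cas} instead. Bertini theorems for these models over a base of small dimension appear in~\cite{CE, Cas}. We give the argument in the generality that we need.

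\subsection{The models}

Put $\EE=E\otimes L^m$. For $d=4$ and $d=5$ respectively, define
\[
\FF=(\det E\otimes L^{m_1})\oplus L^{m_2},\qquad \FF=((\det E)^2\otimes L^{m_1})\oplus L^{m_2}\oplus\ldots\oplus L^{m_5},
\]
where the $m_i$ differ by at most one and sum to $3m$, respectively $8m$. Then $\det\FF\cong(\det\EE)^{d-3}$. For $d=3,4,5$ respectively, consider the vector bundle
\[
\VV=(\det\EE)^{-1}(3),\qquad \VV=\FF^\vee(2),\qquad \VV=\big({\textstyle\bigwedge^2}\FF\otimes(\det\EE)^{-1}\big)(1)
\]
on $\PP(\EE)$, where twists now refer to $\OO_{\PP(\EE)}(1)$. Let $\WW$ be its direct image on $Y$. This is a sum of fixed bundles twisted by powers of $L$, and the exponents grow like $m$, $m/2$ and $m/5$ respectively. So $\WW$ is strongly generated for large $m$, and then $W$ generates the $1$-jets of $\VV$.

A section $w$ of $\WW$ defines a subscheme $X'\subset\PP(\EE)$. For $d=3,4$ it is the zero scheme of $w$. For $d=5$ it is cut out by the $4\times 4$ Pfaffians of $w$, so it is the preimage of the cone over $\Gr(2,5)$. In the same way, an element of a fibre of $\WW$ defines a subscheme of $\PP^{d-2}$.

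\begin{lemma}\label{lem:low.degree.finite}
In each fibre of $\WW$, the elements which define a scheme of positive dimension have codimension at least $4$.
\end{lemma}

\begin{proof}
For $d=3$ only the zero cubic does so. For $d=4$ the two conics are either linearly dependent, which has codimension $5$, or they contain a common line, which has codimension $6-2=4$.

For $d=5$ an element is a linear map $\phi:k^4\to\bigwedge^2k^5$. Non-injective maps have codimension $7$, so we may assume that the scheme is the intersection $\Xi$ of $\Gr(2,5)\subset\PP^9$ with a $\PP^3$. We claim that if $\Xi$ is infinite, then it contains a rational normal curve of degree $e\leq 3$.

If the five Pfaffians all vanish on a surface in $\PP^3$, then $\Xi$ contains a plane or a quadric, and hence a line. Otherwise take an irreducible curve in $\Xi$. If it is planar, it is a line or a conic. If not, it lies on two independent irreducible quadrics $q_1,q_2$ among the Pfaffians. It is then a twisted cubic, or the complete intersection of $q_1$ and $q_2$. In the latter case we can choose a basis of $k^5$ for which the vector of Pfaffians is $(q_1,q_2,0,0,0)$. This vector lies in the kernel of $\phi$, so $\phi_{i1}q_1+\phi_{i2}q_2=0$ for all $i$. Since the $\phi_{ij}$ are linear, the first two columns of $\phi$ vanish. But then all Pfaffians vanish, a contradiction. This proves the claim.

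The tangent bundle of $\Gr(2,5)$ is globally generated, so its smooth rational curves of degree $e$ form a family of dimension $5e+3$. For a $\PP^3$ in $\PP^9$, containing a given $\PP^e$ has codimension $6(e+1)$. The locus in question therefore has codimension at least $e+3\geq 4$.
\end{proof}

\subsection{The covers}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\leq 5$]
Let $w$ be general. By section~\ref{sec:general.sections}, the scheme $X'$ has codimension $d-2$ in $\PP(\EE)$. It is smooth for $d=3,4$. For $d=5$ it is smooth away from the zero locus of $w$, which has dimension at most $n-7$. In characteristic zero it has rational singularities, since the cone over $\Gr(2,5)$ does. Together with Lemma~\ref{lem:low.degree.finite}, this gives condition (b) of Lemma~\ref{lem:stein}.

The Koszul and Buchsbaum--Eisenbud~\cite{BE} resolutions of $\OO_{X'}$ are
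\begin{gather*}
0\to(\det\EE)(-3)\to\OO,\\
0\to(\det\EE)(-4)\to\FF(-2)\to\OO,\\
0\to(\det\EE)(-5)\to(\FF^\vee\otimes\det\EE)(-3)\to\FF(-2)\to\OO.
\end{gather*}
The middle terms have no direct images on $Y$. The only direct image of $(\det\EE)(-d)$ is $\EE^\vee$, in degree $d-2$. This gives condition (a), so Lemma~\ref{lem:stein} applies.

It remains to compute the Galois group. A general element of a fibre of $\WW$ defines $d$ reduced points in $\PP^{d-2}$. They are arithmetically Gorenstein, so by the Cayley--Bacharach property any $d-1$ of them are linearly independent. Let $Z$ parametrize such elements together with an ordering of the points. Then $Z$ is open in the space of tuples $(\phi,x_1,\ldots,x_{d-1})$, where $\phi\in\Tot(\WW)$ and the $x_i$ are independent points on the scheme defined by $\phi$. This space is irreducible. Indeed, it is a bundle over the space of tuples $(x_i)$, whose fibre is a vector space for $d=3,4$ and a product of four cones over $\Gr(2,5)$ for $d=5$. We conclude by Lemma~\ref{lem:irreducible} as before.
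\end{proof}

\section{Applications and obstructions}\label{sec:applications}

\subsection{The corollaries}

Corollary~\ref{cor:threefolds} is immediate from Theorem~\ref{thm:main}(1).

\begin{proof}[Proof of Corollary~\ref{cor:generically.finite}]
Let $\tilde X$ be a projective resolution of the variety $X$ from Theorem~\ref{thm:main}. Since $X$ has rational singularities, $R\tilde\varphi_*\OO_{\tilde X}=\varphi_*\OO_X$. The trace splits off the summand $\OO_Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:steinitz}]
Apply Theorem~\ref{thm:main} with $Y=\Spec A$, $L=\OO_Y$ and $E=N^\vee$. The resulting extension of $N$ by $A$ splits because $N$ is projective.
\end{proof}

\subsection{Quartic covers of $\PP^4$}

From now on $k$ has characteristic zero. The obstruction in degree $4$ is a quadratic equation for the second Chern class of the first syzygy bundle.

\begin{proof}[Proof of Theorem~\ref{thm:obstructions}(1)]
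Let $X\to\PP^4$ be a Gorenstein cover with Tschirnhausen bundle $\EE=E\otimes L^m$. By~\cite[Thm.\,4.4]{CE}, it is cut out in $\PP(\EE)$ by a map $\FF\to\Sym^2\EE$, where $\FF$ has rank $2$ and $\det\FF\cong\det\EE$. Let $\EE\to\QQ$ be the universal rank $2$ quotient on the $\PP^2$-bundle of lines in the fibres of $\PP(\EE)$. No such line lies in $X$, so $\FF\to\Sym^2\QQ$ vanishes nowhere. Hence
\[
c_6(\FF^\vee\otimes\Sym^2\QQ)=0.
\]

We push this class forward to $\PP^4$, using rational coefficients. Put $u=c_1(\EE)/3$ and $\delta=c_2(\FF)-2u^2$. The classes
\[
\alpha=c_2-\tfrac13c_1^2,\qquad \beta=-\tfrac1{27}(2c_1^3-9c_1c_2+27c_3)
\]
of $\EE$ do not depend on $m$. Let $u+a$ be the first Chern class of the kernel of $\EE\to\QQ$. Then $a^3+\alpha a+\beta=0$, and the pushforward of a polynomial in $a$ is the coefficient of $a^2$ after reducing by this relation. The Chern roots of $\QQ$ are $u+b_1$ and $u+b_2$, with $b_1+b_2=-a$ and $b_1b_2=a^2+\alpha$. With $g(y)=y^2+uy+\delta$ we find
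\[
c_6(\FF^\vee\otimes\Sym^2\QQ)=g(2b_1)g(2b_2)g(-a).
\]
Reducing gives $g(2b_1)g(2b_2)=\gamma_0+\gamma_1a+\gamma_2a^2$, where
\begin{align*}
\gamma_0&=\delta^2-8\alpha\delta+4u^2\alpha+8u\beta+16\alpha^2,\\
\gamma_1&=-2u\delta-16\beta,\\
\gamma_2&=4u^2+16\alpha-4\delta.
\end{align*}
So the pushforward is
\[
\gamma_0-u\gamma_1+(\delta-\alpha)\gamma_2=-3\big(\delta^2-2(u^2+2\alpha)\delta-8u\beta\big).
\]
Identifying classes on $\PP^4$ with rational numbers, we conclude that
\[
(\delta-u^2-2\alpha)^2-(u^2+2\alpha)^2=8u\beta.
\]
The two numbers being squared lie in $\frac19\ZZ$, and $\beta\neq 0$ by assumption. If $u\neq 0$, their absolute values therefore differ by at least $\frac19$, which gives $|u^2+2\alpha|\leq 72|u\beta|$. This bounds $|u|$, and hence $|m|$.
\end{proof}

\subsection{A Chern class identity}

Let $\EE$ be a vector bundle of rank $d-1$ with Chern roots $x_1,\ldots,x_{d-1}$. Put $x_0=0$ and define
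\[
\Theta(\EE)=\sum_{i=0}^{d-1}\Big(x_i-\frac{c_1(\EE)}{d}\Big)^3.
\]

\begin{proposition}\label{prop:identity}
If $\EE$ is the Tschirnhausen bundle of a Gorenstein cover $\varphi:X\to Y$ of degree $d$, then $c_{d-1}(\EE)\cdot\Theta(\EE)=0$ in the rational Chow ring of $Y$.
\end{proposition}

\begin{proof}
Identify $\EE^\vee$ with the sheaf of functions of trace zero. This gives a map $\varphi^*\EE^\vee\to\OO_X$, and so a section of $\varphi^*\EE$. Let $x$ be a zero of this section. Then $\Tr(f)=d\cdot f(x)$ for every function $f$ on the fibre through $x$. Applying this to idempotents shows that $x$ is the only point of its fibre.

The class $c_{d-1}(\varphi^*\EE)\cap[X]$ is represented by a cycle on the zero locus of the section~\cite[Sec.\,14.1]{Ful}, and it pushes forward to $d\cdot c_{d-1}(\EE)$. So it suffices to show that $\Theta(\EE)$ pulls back to zero on every smooth variety $T$ mapping to this zero locus.

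Let $X_T\to T$ be the base change of $\varphi$, and let $V=\OO_T\oplus\EE_T^\vee$ be the direct image of its structure sheaf. The cover $X_T$ has a section, whose ideal $\mathfrak{n}$ is nilpotent. The relative dualizing sheaf $\omega$ of $X_T$ is invertible and has direct image $V^\vee$. Filtering $\OO_{X_T}$ and $\omega$ by the powers of $\mathfrak{n}$ gives
\[
[V^\vee]=[V]\cdot[\omega|_T]
\]
in the Grothendieck ring of $T$. With $\eta=\frac12c_1(\omega|_T)$, the Chern character turns this into
\[
\sum_{i=0}^{d-1} e^{x_i-\eta}=\sum_{i=0}^{d-1} e^{-(x_i-\eta)}.
\]
In degree one this says that $\eta=c_1(\EE_T)/d$. In degree three it then says that $\Theta(\EE_T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstructions}(2)]
The intersection number
\[
c_{d-1}(E\otimes L^m)\cdot\Theta(E\otimes L^m)\cdot c_1(L)^{n-d-2}
\]
is a polynomial in $m$ of degree at most $d+2$. Its coefficient at $m^{d+2}$ is
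\[
\frac{(d-1)-(d-1)^3}{d^3}\,c_1(L)^n=-\frac{(d-1)(d-2)}{d^2}\,c_1(L)^n\neq 0.
\]
By Proposition~\ref{prop:identity}, at most $d+2$ values of $m$ come from Gorenstein covers.
\end{proof}

\end{document}
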